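# Exact laws for the effect of added heterogeneities on the structural relaxation and the excess wing of a molecular glass former

Claude

*Autonomous unpublished manuscript*

We derive how embedded particles change the dielectric spectrum of a glass-forming liquid. The electrostatics is treated without approximation, for any particle geometry and any spatial pattern of local relaxation times and strengths. If the pure liquid has a Cole–Davidson or Havriliak–Negami peak, we prove that the normalized Cole–Cole arc of the mixture lies under that of the pure liquid. The α peak therefore broadens whether the additive slows or accelerates the dynamics. We also prove that a power-law excess wing keeps its exponent and gains relative amplitude. Finally, we obtain a sharp lower bound on the loss of a mixture with spatially uniform dynamics. Published fit parameters for glycerol with POSS violate this bound at 195 K, so within this description added dynamic heterogeneity is required.

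## Introduction

Glass-forming liquids and polymers are often used with fillers, and their performance depends on how the filler alters molecular motion. Dielectric spectroscopy follows this motion over many decades of frequency. Close to the glass transition, the loss shows a broad α peak and often a shallower high-frequency power law, the excess wing (EW)¹. The width of the peak is usually ascribed to dynamic heterogeneity². The EW has been attributed to a submerged secondary process³ or to rare mobile regions⁴.

One way to test these ideas is to add heterogeneity deliberately. Johari and Khouri did so with polyhedral oligomeric silsesquioxane (POSS) molecules⁵˒⁶. Gupta et al.⁷ found that 7.7 wt% POSS broadens the α peak of glycerol, slows it by a factor of 2.5–7 and raises the relative EW amplitude. They judged the first two effects compatible with the heterogeneity scenario and left the origin of the third open.

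The interpretation is difficult because the spectrum of a mixture is not a sum of local spectra: every region changes the field in all others. Cheng et al.⁸ showed that this coupling alone broadens the peak of glycerol filled with silica. Their analysis and its refinement⁹ assume spheres with one interfacial layer. Geometry-independent bounds are known for two phases¹⁰⁻¹², also in the time domain¹³, and for several phases at one frequency¹⁴. To our knowledge, none of these determines the shape of a peak, normalized by its own strength, when the local relaxation time varies from point to point.

In the present work we solve this problem, using the Hilbert-space formulation of composites¹²˒¹⁵. The broadening and the stronger wing seen in ref. 7 turn out to be general laws, and we give a test for when they prove added dynamic heterogeneity. No new measurements are reported. All proofs are in the Methods section.

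## Results

**Model.** The normalized response of the pure liquid is

$$\chi(p)=\int_0^\infty\frac{dG(\tau)}{1+p\tau},\qquad \chi(i\omega)=\chi'-i\chi'',\tag{1}$$

where $G$ is a probability distribution. A *mixture* fills a plate capacitor and has the local permittivity

$$\varepsilon(\mathbf x,p)=\varepsilon_\infty(\mathbf x)+\Delta(\mathbf x)\,\chi\big(a(\mathbf x)p\big).\tag{2}$$

The three spatial functions are arbitrary, apart from bounds. We require that $\varepsilon_\infty$ lies between two positive constants, that $0\le\Delta\le D\varepsilon_\infty$, and that $0<a_1\le a\le a_2$. Particles are regions with $\Delta=0$. The factor $a$ describes local slowing or acceleration, and $\Lambda=a_2/a_1$ is its spread. Interfacial layers, mobility gradients and aggregates are all included.

The measured permittivity defines a strength, assumed to be nonzero, and a normalized response:

$$\varepsilon_{\rm eff}(p)=\varepsilon_{\rm eff}(\infty)+\Delta\varepsilon_{\rm eff}\,\chi_{\rm eff}(p).\tag{3}$$

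Let $\mathbf E_0$ and $\mathbf E_\infty$ be the static and high-frequency fields for unit mean field, and let $\langle\cdot\rangle$ denote the volume average. The screening ratio

$$Q=\frac{\langle\Delta|\mathbf E_\infty|^2\rangle}{\Delta\varepsilon_{\rm eff}}\quad\text{obeys}\quad 1\le Q\le\frac{D\,\varepsilon_{\rm eff}(\infty)}{\Delta\varepsilon_{\rm eff}}.\tag{4}$$

It equals 1 only if $\mathbf E_0=\mathbf E_\infty$, as for slabs parallel to the field. We call a mixture *trivial* if $Q=1$ and $a$ is constant wherever $\Delta\mathbf E_\infty\neq0$. In that case $\chi_{\rm eff}(p)=\chi(ap)$.

**Cole–Cole envelope.** Let $\mathcal A$ be the closed region between the arc $\chi(i\omega)$ and the real interval $[0,1]$. Let $1/\mathcal A$ be the image of $\mathcal A\setminus\{0\}$ under $z\mapsto1/z$.

*Theorem 1. Let $\mathcal C$ be the closed convex hull of the points $\lambda/\chi(i\omega)$ with $\lambda\ge1$ and $\omega\ge0$. Every mixture satisfies $1/\chi_{\rm eff}(i\omega)\in\mathcal C$ at all frequencies, and no smaller closed set has this property. The arcs of all mixtures stay in $\mathcal A$ if and only if both $\mathcal A$ and $1/\mathcal A$ are convex.*

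Some condition on the shape is needed, because mixing can narrow a peak. For example, if $G$ consists of finitely many Debye modes, a series layer of sufficiently low permittivity turns the whole spectrum into a nearly pure Debye peak (see Methods).

**Broadening of the α peak.** Such narrowing cannot occur for the Havriliak–Negami (HN) function¹⁶

$$\chi(p)=\big[1+(p\tau_0)^m\big]^{-\gamma},\qquad 0<m\le1,\quad 0<\gamma\le1.\tag{5}$$

Its flanks have the exponents $m$ and $n=m\gamma$. The Cole–Davidson (CD) function used for pure glycerol is the case $m=1$.

A *complete Bernstein function* is a function that is non-negative on the positive axis, analytic off the negative axis, and maps the upper half-plane into its closure. Such functions are increasing and concave on the positive axis¹⁷.

*Theorem 2. Let $\chi$ be given by equation (5). For every mixture there is a complete Bernstein function $\varphi$ with $\varphi(0)=0$ such that*

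$$\chi_{\rm eff}(p)=\chi\big(\varphi(p)\big).\tag{6}$$

*The arc of the mixture lies in $\mathcal A$. Its peak height $h=\max_\omega\chi''$ and the variance of $\ln\tau$ in its relaxation-time distribution satisfy*

$$h_{\rm eff}\le h,\qquad {\rm Var}_{\rm eff}(\ln\tau)\ge{\rm Var}(\ln\tau).\tag{7}$$

*For $\gamma<1$, both inequalities are strict unless the mixture is trivial.*

Every normalized loss peak has area $\pi/2$ on the $\ln\omega$ axis, so a lower peak has a larger integral width. Equation (6) says that the mixture behaves as the pure liquid running on a random clock. Such subordination has been used as a modelling assumption for relaxation¹⁸. Here it follows from electrostatics.

**Relaxation time and excess wing.** The next result needs no HN form. Let $\langle\cdot\rangle_0$ be the average with weight $\Delta|\mathbf E_0|^2$, and put

$$\bar a=\langle a\rangle_0,\qquad \kappa=\langle\Delta|\mathbf E_0|^2\rangle/\Delta\varepsilon_{\rm eff}.$$

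*Theorem 3. Let the pure liquid have a finite mean relaxation time $\bar\tau$. Then $1/Q\le\kappa\le1$ and*

$$s\equiv\bar\tau_{\rm eff}/\bar\tau=\kappa\bar a,\qquad \chi_{\rm eff}(p)\ge\chi(sp)\ge\chi(\bar ap)\quad\text{for all }p>0.\tag{8}$$

*Suppose also that $\chi(p)\simeq Bp^{-b}$ as $|p|\to\infty$ in ${\rm Re}\,p\ge0$, with $0<b<1$. Then the mixture has the same exponent $b$, and its relative wing amplitude $R=\lim_{\omega\to\infty}\chi''_{\rm eff}(\omega/s)/\chi''(\omega)$ obeys*

$$1\le\kappa^{\,b-1}\frac{\bar a^{\,b}}{\langle a^b\rangle_0}\le R\le Q\Lambda^b.\tag{9}$$

*The value $R=1$ occurs only for trivial mixtures. If $a$ is uniform, then $Q^{1-b}\le R\le Q$.*

For real $p$, the Kramers–Kronig relation gives

$$\chi(p)=\frac2\pi\int\frac{\omega^2}{\omega^2+p^2}\,\chi''(\omega)\,d\ln\omega .$$

This is the fraction of the loss area above the frequency $p$, with a soft cutoff. Equation (8) thus shows that, once strengths and mean times are matched, the mixture has at least as much loss area above *every* frequency. It also shows that particles which leave the local dynamics unchanged ($a=1$) cannot lengthen the mean time.

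**Broadening without added dynamic heterogeneity.** If $a$ is uniform, the broadening is limited by the screening ratio.

*Theorem 4. Let $a$ be constant, and write $\chi=\chi(ia\omega)$. For any pure response and any geometry,*

$$\chi''_{\rm eff}(\omega)\ \ge\ \chi''\left[1-\frac{(Q-1)\,|\chi|^2}{2\,\big(1-\chi'+|1-\chi|\big)}\right].\tag{10}$$

*Laminates attain this bound whenever $Q\le u_*<1+D$, where $u_*=|1-\chi|\,(1+|1-\chi|)/|\chi|^2$.*

This is a bound of the Bergman–Milton type¹⁰˒¹¹. Its right-hand side, at any frequency, is a floor for $h_{\rm eff}$ that does not depend on the unknown value of $a$.

## Discussion

Theorems 2 and 3 account for three findings of ref. 7 at once: a broader α peak, an unchanged high-frequency exponent and a relatively stronger wing. They also remove a difficulty raised there. One type of POSS slows an epoxy liquid and another accelerates it, yet both broaden its peak⁵˒⁶. Theorem 2 predicts broadening in both cases.

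The same theorems show that these observations alone do not prove added dynamic heterogeneity, since they already occur for uniform $a$ when $Q>1$. Theorem 4 supplies the missing test. We apply it to the fitted α components of ref. 7, absorbing the wing into $\varepsilon_\infty$. At 195 K, the mixture has $m=0.79$ and strength 45, against 68 for pure glycerol. At 252 K, it has $m=0.90$ and strength 26, against 45.

We assume that POSS raises neither the local ratio $\Delta/\varepsilon_\infty$ nor the overall high-frequency permittivity. Equation (4) then gives $Q\le68/45$ at 195 K and $Q\le45/26$ at 252 K. The exponent $n$, common to both samples, is reported only graphically, so we use three values spanning the usual range for glycerol.

Table 1. Normalized peak heights. The floors are equation (10) for a CD liquid at $a\omega\tau_0=2$. The other entries follow from equation (16).

| $n$ | Pure liquid | Floor, 195 K | Mixture, 195 K | Floor, 252 K | Mixture, 252 K |
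|---|---|---|---|---|---|
| 0.5 | 0.354 | 0.311 | **0.294** | 0.293 | 0.325 |
| 0.6 | 0.390 | 0.348 | **0.319** | 0.335 | 0.356 |
| 0.7 | 0.423 | 0.373 | **0.341** | 0.362 | 0.383 |

At 195 K the fitted peak lies below the floor in all three cases. Uniform dynamics would need $Q$ of at least about 1.7, 2.0 and 2.2, respectively, whereas at most 1.51 is available. Hence no arrangement of POSS in uniformly slowed glycerol reproduces the fit. At 252 K the tabulated floor is respected, and this test gives no evidence for added dynamic heterogeneity.

The local slowing can be bounded too. Let $\tau_{\rm HN}$ and $\tau_{\rm CD}$ be the time parameters of the mixture and of the pure liquid. Equation (8) at $p=1/\tau_{\rm HN}$ gives

$$\bar a\ge(2^{1/m}-1)\,\tau_{\rm HN}/\tau_{\rm CD}.$$

At 195 K, $\tau_{\rm HN}/\tau_{\rm CD}\approx0.8F$, where $F$ is the reported slowdown factor. Thus $\bar a\ge1.1F$, and the slowing is intrinsic to the liquid.

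Combining $\chi''_{\rm eff}(\omega)\le\omega\bar\tau_{\rm eff}$ with $R\le Q\Lambda^n$ also gives

$$\Lambda\ge Q^{-1/n}\,\frac{\chi''_{\rm eff}(\omega)}{n\,\omega\tau_{\rm HN}}.$$

For $n=0.6$, this means $\Lambda>1.5$ if the fit holds down to $\omega\tau_{\rm HN}=10^{-2}$, and $\Lambda>2.5$ if it holds down to $10^{-3}$.

Ref. 7 found no shift of the EW relaxation time, so it is useful to estimate what a completely unchanged wing would look like. At high frequencies the response is a plain weighted average, equation (17). For uniform $\varepsilon_\infty$ and filler fraction $c$, an unchanged wing therefore has $1-c$ times the pure loss. Matching peak heights and positions, as in Fig. 5 of ref. 7, turns this into an apparent enhancement

$$(1-c)\,\frac{\Delta\varepsilon\,h}{\Delta\varepsilon_{\rm eff}\,h_{\rm eff}}\,F^{\,b}.$$

With the 195 K values, $n=0.6$, $c\approx0.08$, $b\approx0.25$ and $F=2.5$–7, the estimate is 2.1–2.8. An enhancement of this size does not imply a stronger secondary process.

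These conclusions have limits. Equation (2) is a local continuum description without dc conduction, which is an idealization for particles of radius 1.1 nm. It assumes that local spectra are shifted and rescaled copies of the pure one, and it does not address the neutron data. The theorems are exact within this description. The numerical conclusions also rest on fit parameters published without error bars. Equation (10) can be applied directly to raw spectra, which would remove that dependence.

In summary, for any geometry, added heterogeneity broadens an asymmetric HN peak and raises the relative amplitude of the excess wing, unless it leaves the spectral shape exactly unchanged. Theorem 1 gives the best possible envelope for all other peak shapes. Theorem 4 separates electrostatic broadening from added dynamic heterogeneity, and the published fit for glycerol with POSS at 195 K requires the latter.

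## Methods

**Operator form.** Let $\mathbf e$ be the unit normal to the plates. Let $\mathcal G$ be the space of square-integrable gradients of potentials that vanish on both plates. The field is determined by $\mathbf E-\mathbf e\in\mathcal G$ and $\langle\varepsilon\mathbf E\cdot\mathbf g\rangle=0$ for all $\mathbf g\in\mathcal G$. The measured permittivity is $\varepsilon_{\rm eff}=\langle\varepsilon\mathbf E\cdot\mathbf e\rangle$. We write $(f,g)=\langle\bar f\cdot g\rangle$.

For a polarization $\mathbf P$, define $\Gamma\mathbf P\in\mathcal G$ by $\langle\varepsilon_\infty\Gamma\mathbf P\cdot\mathbf g\rangle=\langle\mathbf P\cdot\mathbf g\rangle$ for all $\mathbf g\in\mathcal G$. Then $(\mathbf P',\Gamma\mathbf P)=(\Gamma\mathbf P',\varepsilon_\infty\Gamma\mathbf P)$, so $\Gamma$ is self-adjoint and non-negative. The Cauchy–Schwarz inequality gives $(\mathbf P,\Gamma\mathbf P)\le\langle|\mathbf P|^2/\varepsilon_\infty\rangle$. Hence $K=\sqrt\Delta\,\Gamma\sqrt\Delta$ satisfies $0\le K\le D$.

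The field equation is $\mathbf E=\mathbf E_\infty-\Gamma\mathbf P$ with $\mathbf P=\Delta\chi(ap)\mathbf E$. Put

$$v=\sqrt\Delta\,\mathbf E_\infty,\qquad q=\sqrt\Delta\,\chi(ap)\mathbf E,\qquad \psi=1/\chi-1,$$

and let $Y$ be multiplication by $1/\chi(ap)$. The field equation becomes $(Y+K)q=v$.

Since $\mathbf E_\infty-\mathbf e$ and $\mathbf E-\mathbf E_\infty$ belong to $\mathcal G$, we have $\varepsilon_{\rm eff}=\langle\varepsilon\mathbf E\cdot\mathbf E_\infty\rangle=\varepsilon_{\rm eff}(\infty)+\langle\mathbf P\cdot\mathbf E_\infty\rangle$. Therefore

$$z(p)\equiv\Delta\varepsilon_{\rm eff}\,\chi_{\rm eff}(p)=\big(v,(Y+K)^{-1}v\big),\qquad \Delta\varepsilon_{\rm eff}=\big(v,(1+K)^{-1}v\big).\tag{11}$$

The inverse exists and is analytic off the negative axis. Indeed, ${\rm Re}\,Y\ge1$ for ${\rm Re}\,p\ge0$, and ${\rm Im}\,Y$ is uniformly of the sign of ${\rm Im}\,p$. Moreover, $z$ is positive for $p>0$, vanishes as $p\to\infty$, and has negative imaginary part for ${\rm Im}\,p>0$. By the Stieltjes representation theorem¹⁷, $\chi_{\rm eff}$ again has the form (1).

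Let $\mu$ be the spectral measure of $1+K$ in the vector $v$. Then $d\nu=d\mu(u)/(u\,\Delta\varepsilon_{\rm eff})$ is a probability measure on $[1,1+D]$. With $q_0=(1+K)^{-1}v=\sqrt\Delta\,\mathbf E_0$, we obtain

$$Q=\int u\,d\nu,\qquad \kappa=\int\frac{d\nu}{u},\qquad \chi_{\rm eff}(p)=\int\frac{u\,d\nu}{u+\psi(ap)}\ \ \text{if }a\text{ is constant}.\tag{12}$$

Thus $Q\ge1$, and $1/Q\le\kappa\le1$ by Jensen's inequality. The conditions $Q=1$, $\kappa=1$, $Kv=0$ and $\mathbf E_0=\mathbf E_\infty$ are equivalent. The upper bound in (4) follows from $\|v\|^2\le D\langle\varepsilon_\infty|\mathbf E_\infty|^2\rangle=D\varepsilon_{\rm eff}(\infty)$.

**Proof of Theorem 1.** Since $\bar z=(q,v)=(q,Yq)+(q,Kq)$,

$$\frac1{\chi_{\rm eff}}=\lambda\,\frac{\langle|q|^2/\chi(ap)\rangle+(q,Kq)}{\langle|q|^2\rangle+(q,Kq)},\qquad \lambda=\frac{\Delta\varepsilon_{\rm eff}\,\big(q,(1+K)q\big)}{|(v,q)|^2}.\tag{13}$$

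By (11) and the Cauchy–Schwarz inequality, $\lambda\ge1$. The fraction multiplying $\lambda$ is a weighted average of the local values $1/\chi(ap)$ and the number $1=1/\chi(0)$. Hence $1/\chi_{\rm eff}(i\omega)\in\mathcal C$.

For sharpness, use layers with equal $\Delta$ and $\varepsilon_\infty$, volume fractions $w_j$ and factors $a_j$. We use the standard series and parallel formulas for laminates, which are limits of finely layered geometries¹⁵. In series, as $\varepsilon_\infty\to0$, these layers give $1/\chi_{\rm eff}\to\sum_jw_j/\chi(ia_j\omega)$. Place this stack in parallel with a column of the same liquid having $a\to\infty$ and area fraction $1-1/\lambda$. This multiplies the result by $\lambda$. The points so obtained are dense in $\mathcal C$.

If $\mathcal A$ is convex, it is star-shaped about 0, so $1/\mathcal A$ is invariant under multiplication by $\lambda\ge1$. If $1/\mathcal A$ is also convex, it contains $\mathcal C$, and all arcs stay in $\mathcal A$.

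Conversely, suppose that all arcs stay in $\mathcal A$. Parallel slabs produce all convex combinations of points of the pure arc. That arc is a graph over $[0,1]$, because $\chi'$ decreases strictly with $\omega$. So $\mathcal A$ equals the closed convex hull of the arc. Every nonzero point of $\mathcal A$ is then a point of the arc multiplied by a number in $(0,1]$, which gives $1/\mathcal A\subset\mathcal C$. Sharpness gives the reverse inclusion, so $1/\mathcal A$ is convex.

**Proof of Theorem 2.** Set $\tau_0=1$. Fix $p$ with $0<\arg p<\pi$, and put $\beta=m\arg p$. The number 1 and all local values $1/\chi(ap)$ belong to

$$\mathcal C_\beta=\{(1+w)^\gamma:\ w=0\text{ or }0\le\arg w\le\beta\}.$$

Write $1+w=re^{it}$. The condition on $w$ is $0\le t<\beta$ and $r\sin(\beta-t)\ge\sin\beta$. Therefore

$$\mathcal C_\beta=\{\rho e^{i\theta}:\ 0\le\theta<\gamma\beta,\ \rho\,U(\theta)\ge1\},\qquad U(\theta)=\left[\frac{\sin(\beta-\theta/\gamma)}{\sin\beta}\right]^\gamma.\tag{14}$$

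Differentiating twice gives

$$U+\frac{d^2U}{d\theta^2}=\Big(1-\frac1\gamma\Big)\frac{U}{\sin^2(\beta-\theta/\gamma)}\le0.\tag{15}$$

The Hessian of the homogeneous function $\rho U(\theta)$ has eigenvalues 0 and $(U+d^2U/d\theta^2)/\rho$. This function is thus concave on a sector of opening less than $\pi$. Hence $\mathcal C_\beta$ is convex and invariant under multiplication by $\lambda\ge1$. For $\gamma<1$, its boundary curve $\rho U=1$ is strictly convex.

Equation (13) now gives $1/\chi_{\rm eff}(p)\in\mathcal C_\beta$, and this point has positive imaginary part. Consequently

$$\varphi(p)=\big(\chi_{\rm eff}(p)^{-1/\gamma}-1\big)^{1/m}$$

is analytic in the upper half-plane, with $0<\arg\varphi(p)\le\arg p$. It is positive and analytic on the positive axis, and extends to the lower half-plane by reflection. Also $\varphi(0)=0$ and $\varphi(\infty)=\infty$. This proves (6). For $p=i\omega$ we have $\mathcal C_\beta=1/\mathcal A$, so the arc lies in $\mathcal A$ and $h_{\rm eff}\le h$.

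Suppose that $\gamma<1$ and that the arc of the mixture meets the pure arc at some $0<\omega<\infty$. Then $1/\chi_{\rm eff}$ lies on the curve $\rho U=1$ and differs from 1. In (13), this forces $\lambda=1$. Strict convexity then forces the average to be concentrated at a single point. Hence $Kq=0$, and $a$ is constant where $q\ne0$. It follows that $v=Yq$ is a multiple of $q$, so $Kv=0$ and the mixture is trivial. In particular, $h_{\rm eff}<h$ for every non-trivial mixture.

For the variance we use a dispersive-ordering argument, familiar for independent sums¹⁹. By (1), $\chi(e^x)$ is the probability that $X=L-\ln\tau$ exceeds $x$, where $L$ is an independent standard logistic variable. Thus ${\rm Var}\,X={\rm Var}(\ln\tau)+\pi^2/3$, which is finite for the HN function. Define $X_{\rm eff}$ in the same way.

By (6), $X$ has the distribution of $g(X_{\rm eff})$, where $g(x)=\ln\varphi(e^x)$. Concavity of $\varphi$ and $\varphi(0)=0$ give $0<dg/dx\le1$. A variance is half the mean squared difference of two independent copies, so ${\rm Var}\,X\le{\rm Var}\,X_{\rm eff}$. Since $X_{\rm eff}$ has a positive density, equality requires $dg/dx\equiv1$. Then $\varphi$ is linear and the arcs coincide, so for $\gamma<1$ the mixture is trivial.

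For the HN function itself, with $\beta=m\pi/2$, we have $\chi''=[\sin(\beta-t)/\sin\beta]^\gamma\sin\gamma t$. The maximum is at $t=\beta/(1+\gamma)$, where

$$h=\frac{(\sin\gamma t)^{1+\gamma}}{(\sin\beta)^\gamma},\qquad \omega_{\rm peak}\tau_0=\Big(\frac{\sin t}{\sin\gamma t}\Big)^{1/m}.\tag{16}$$

The ratio $\tau_{\rm HN}/\tau_{\rm CD}$ in the Discussion follows from this formula and $1/\omega_{\rm peak}=Fn\tau_{\rm CD}$.

**Proof of Theorem 3.** As $p\downarrow0$, $\psi(p)=\bar\tau p+o(p)$. Expanding (11) gives $\Delta\varepsilon_{\rm eff}\bar\tau_{\rm eff}=\bar\tau\,(q_0,aq_0)$, that is, $s=\kappa\bar a$.

For $p>0$, the operator $Y+K$ is positive. The Cauchy–Schwarz inequality yields

$$\Delta\varepsilon_{\rm eff}^2=(v,q_0)^2\le z(p)\,\big(q_0,(Y+K)q_0\big)=z(p)\,\Delta\varepsilon_{\rm eff}\big[1+\kappa\langle\psi(ap)\rangle_0\big].$$

The function $\psi$ is increasing, vanishes at 0, and is concave, because $1/\chi$ is a harmonic mean of the affine functions $1+p\tau$. Using Jensen's inequality and $\kappa\le1$, we get

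$$\frac1{\chi_{\rm eff}(p)}-1\le\kappa\langle\psi(ap)\rangle_0\le\kappa\,\psi(\bar ap)\le\psi(\kappa\bar ap).$$

This proves (8).

As $|p|\to\infty$, $\|Y^{-1}\|\to0$ while $K$ stays bounded. Hence

$$z(p)=(v,Y^{-1}v)+O\big(D\|v\|^2\|Y^{-1}\|^2\big).\tag{17}$$

This step holds for arbitrary local spectra that vanish uniformly at high frequency. In the present case it shows that the exponent remains $b$ and that

$$R=s^b\,(v,a^{-b}v)/\Delta\varepsilon_{\rm eff}.$$

Since $s\le a_2$ and $a\ge a_1$, we have $R\le Q\Lambda^b$.

Now let $p\to\infty$ in $1/\chi_{\rm eff}-1\le\kappa\langle\psi(ap)\rangle_0$. This gives $s^b/R\le\kappa\langle a^b\rangle_0$, which is the middle inequality of (9). Both $\kappa^{b-1}$ and $\bar a^b/\langle a^b\rangle_0$ are at least 1. They both equal 1 only if $Kv=0$ and $a$ is constant where $q_0=v$ is nonzero, that is, for a trivial mixture. For uniform $a$, $R=Q\kappa^b$, which lies between $Q^{1-b}$ and $Q$.

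**Proof of Theorem 4.** Write $\psi(ia\omega)=\psi_1+i\psi_2$ and $r=|\psi|$. By (12), $\chi''_{\rm eff}=\int f\,d\nu$, where

$$f(u)=\frac{u\,\psi_2}{|u+\psi|^2}=\chi''\left[1-\frac{(u-1)(u-r^2)}{|u+\psi|^2}\right].$$

With $\xi=u-r^2$,

$$|u+\psi|^2=\xi^2+2\xi(r^2+\psi_1)+r^2|1+\psi|^2 .$$

For $\xi>0$, the inequality of arithmetic and geometric means gives

$$\frac{\xi}{|u+\psi|^2}\le\frac1{2\big(r^2+\psi_1+r|1+\psi|\big)}=\frac{|\chi|^2}{2\big(1-\chi'+|1-\chi|\big)}.$$

For $\xi\le0$ this bound is obvious. Multiplying by $u-1\ge0$ and integrating against $\nu$ proves (10).

Equality holds when $\nu$ is concentrated on $u=1$ and $u=r^2+r|1+\psi|=u_*$. To realize this, take a series laminate of liquid with $\Delta=D\varepsilon_\infty$ and a fraction $c$ of non-relaxing layers with the same $\varepsilon_\infty$. Its permittivity is

$$\varepsilon_\infty+\frac{(1-c)\Delta\chi}{1+cD\chi},$$

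which corresponds to the single value $u=1+cD$. Choose $c=(u_*-1)/D$ and place the laminate in parallel with pure liquid. Varying the area fractions gives every $Q$ in $[1,u_*]$.

The same laminate provides the narrowing example after Theorem 1. For finitely many Debye modes, $\psi(p)\simeq\tau_1p$ at large $p$, with a constant $\tau_1$. Hence $\chi_{\rm eff}(up)=u/[u+\psi(up)]\to1/(1+\tau_1p)$ as $u\to\infty$.
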